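# A short proof of the JSJ theorem for quadratic Baumslag–Solitar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso proved that a quadratic Baumslag–Solitar graph of groups is a Rips–Sela JSJ decomposition, provided that all its labels exceed 1 and its generalized Baumslag–Solitar components are non-degenerate. We give a short proof based on one commutator and one count modulo 2. The proof also shows that the hypothesis on the components is unnecessary as soon as the graph has a surface vertex.

## 1. The theorem

### Definitions

We follow [A]. Trees are simplicial and actions have no inversions. A *splitting* of $G$ is a finite graph of groups with fundamental group $G$. We identify it with its Bass–Serre tree, which as usual is assumed minimal. A *$\mathbb Z$-splitting* has infinite cyclic edge groups. A *morphism* is an equivariant map of trees that becomes simplicial after subdividing the source; it may collapse edges.

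A vertex $v$ of a $\mathbb Z$-splitting is *quadratically hanging* (QH) if:

- $G_v=\pi_1S$, where $S$ is a compact surface, orientable or not, with $\chi(S)<0$;
- the edge-ends at $v$ correspond bijectively to the components of $\partial S$, and each edge group has finite index in the group of its component.

A *QH subgroup* of $G$ is a QH vertex group of some $\mathbb Z$-splitting. Our groups are torsion-free, so cone points do not occur. A *curve* always means a weakly essential simple closed curve: one that is two-sided, not null-homotopic and not boundary-parallel.

A splitting is *reduced* if no edge other than a loop has its group equal to an adjacent vertex group. A non-trivial *folding* replaces $A*_CB$ by $A*_{C'}(C'*_CB)$, where $C\subsetneq C'\subseteq A$, and similarly for HNN extensions. On trees, it is an equivariant map that sends edges to edges and strictly enlarges their stabilizers. A splitting is *unfolded* if none of its one-edge collapses results from a non-trivial folding.

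A *Rips–Sela JSJ decomposition* of a finitely presented one-ended group $G$ is a reduced, unfolded $\mathbb Z$-splitting $T$ with the following properties ([RS, Theorem 7.1], as stated in [A, Theorem 2.13]).

- **(J1a)** Vertex groups that are not QH are elliptic in every $\mathbb Z$-splitting.
- **(J1b)** Edge groups are elliptic in every $\mathbb Z$-splitting.
- **(J1c)** Every maximal QH subgroup is conjugate to a QH vertex group.
- **(J2)** If the edge group of a one-edge $\mathbb Z$-splitting is hyperbolic in another one, then it is conjugate to $\langle\gamma\rangle$ for a curve $\gamma$ on the surface of a QH vertex.
- **(J3)** If the edge group of a one-edge $\mathbb Z$-splitting $Y$ is elliptic in every other one, then there is a morphism $T\to Y$.
- **(J4)** For every $\mathbb Z$-splitting $Y$ there is a morphism $\hat T\to Y$, where $\hat T$ refines $T$ by cutting QH surfaces along disjoint curves.

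A *quadratic Baumslag–Solitar (QBS) graph* is a finite connected graph of groups with infinite cyclic edge groups, in which every vertex is infinite cyclic or QH. The *label* of an edge at one of its ends is the largest $m$ such that a generator of the edge group is an $m$-th power in the vertex group at that end.

> **Theorem.** Let $\Gamma$ be a QBS graph with all labels greater than $1$, with fundamental group $G$ and Bass–Serre tree $T$. If $\Gamma$ has no QH vertex, assume that $T$ is not a point or a line. Then $G$ is one-ended and $\Gamma$ is a Rips–Sela JSJ decomposition of $G$.

### Previous results

Forester [F, Theorem 2.15 and Proposition 2.17] treated generalized Baumslag–Solitar (GBS) graphs, which have no QH vertex. Alonso [A, Theorem 1.1] proved the Theorem under a further hypothesis: each component left after deleting the QH vertices has a Bass–Serre tree that is neither a point nor a line.

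Alonso's is the only proof I know. It establishes one-endedness by analysing a universal cover, noting that this also follows from a theorem of Wilton [W]. It then applies Forester's theorem to the components and assembles them with a combination theorem [A, Theorem 5.5]. The hard case is an edge labelled $(2,2)$ between QH vertices. That case uses four-sheeted covers of the surfaces, a larger surface glued from these covers, a Klein bottle subgroup and an auxiliary folded splitting.

Guirardel and Levitt [GL] have since streamlined the general theory. To apply it to $\Gamma$, one must still prove (J1b), which is where the difficulty lies.

### What is new

The new argument is the direct proof of (J1b) in Section 3. It has no case distinction on labels and uses no covers, no JSJ theory, no one-endedness and no result on GBS groups. The other axioms, unfoldedness and one-endedness each follow in a few lines. No result of [A], [F], [RS] or [W] is used.

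The argument also gives two improvements. Alonso's hypothesis on the components disappears, and (J1b) holds for all splittings over abelian groups.

Some ideas are borrowed. The use of commensurability to compare axes is Forester's, and our proof of unfoldedness is a variant of his. Alonso already considers the subgroup generated by the two roots of an edge generator. The passage from (J1b) to (J4) is the standard one.

## 2. Classical facts

We use three elementary facts about actions on trees; see [Se, Chapter I] and [CM, §1].

**(T1)** An element and its non-zero powers are either all elliptic or all hyperbolic with the same axis. An element commuting with a hyperbolic element $g$ translates the axis of $g$, possibly trivially. So it fixes this axis pointwise if it is elliptic, and has the same axis if it is hyperbolic.

**(T2)** If $g$ and $h$ are elliptic with disjoint fixed sets, then $gh$ is hyperbolic, and its axis contains the shortest path between the fixed sets.

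**(T3)** If the vertex groups of $X$ are elliptic in $Y$, then there is a morphism $X\to Y$. If $Y$ is minimal, the morphism is onto, so every edge stabilizer of $Y$ contains one of $X$.

Now let $Q=\pi_1S$ with $\chi(S)<0$, and let $p_1,\dots,p_k\in Q$ represent the boundary components.

**(S1)** Centralizers of non-trivial elements of $Q$ are cyclic. If $g\in Q$ and $\langle p_j\rangle\cap g^{-1}\langle p_i\rangle g\ne1$, then $i=j$ and $g\in\langle p_j\rangle$. No non-zero power of a curve is conjugate into any $\langle p_i\rangle$.

Consequently, if $Q=G_v$ for a QH vertex $v$ of a $\mathbb Z$-splitting of $G$, then $v$ is the only fixed point of a curve $\gamma\subset S$, or of any non-zero power of $\gamma$. Hence

$$\text{the centralizer of }\gamma\text{ in }G\text{ lies in }Q\text{ and is cyclic.}\tag{1}$$

**(S2)** Suppose that $Q$ acts on a tree with cyclic, possibly trivial, edge stabilizers, and that every $p_i$ is elliptic. Then either $Q$ is elliptic, or its minimal subtree is dual to a non-empty finite family of disjoint curves. See [MS, Theorem III.2.6] or [GL, §5.1]. Alonso's proof also uses this classical theorem.

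**(S3)** Every curve $\gamma$ essentially intersects some curve $\delta$, and so is hyperbolic in the tree dual to $\delta$; see [GL, §5.1].

To construct $\delta$ when $\gamma$ is non-separating, take a simple loop meeting $\gamma$ once. When $\gamma$ separates, join two essential arcs, one on each side. If the loop obtained is one-sided, replace it by the boundary of a regular neighbourhood.

Finally, Stallings' theorem [St] says that an infinite finitely generated group that does not split over a finite group is one-ended. We use it only for the assertion that $G$ is one-ended.

## 3. The edge groups are always elliptic

From now on, $\Gamma$, $G$ and $T$ are as in the Theorem. For an edge $e=[v,w]$ of $T$, let $c_e$ generate its stabilizer $G_e$. Since the labels exceed $1$, we can choose roots
$$a_e\in G_v,\qquad b_e\in G_w,\qquad a_e^{m}=c_e=b_e^{n},\qquad m,n\ge2 .$$
Neither root lies in $\langle c_e\rangle$. Thus $a_e$ fixes $v$, $b_e$ fixes $w$, and neither fixes $e$.

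Consider the commutator
$$d_e=a_e\cdot\bigl(b_ea_e^{-1}b_e^{-1}\bigr).$$
The first factor fixes $v$ but not $e$. The second fixes $b_ev$ but not $b_ee$. Since $e$ and $b_ee$ are distinct edges at $w$, the two fixed sets are disjoint and are joined by the path $e\cup b_ee$. Moreover, the elliptic element $c_e$ commutes with $d_e$. By (T2) and (T1),

$$d_e\text{ is hyperbolic in }T,\text{ and its axis }L_e\text{ contains }e\text{ and is fixed pointwise by }c_e.\tag{2}$$

Let $G$ act on a tree $Y$ with abelian edge stabilizers. Say that an edge $e$ of $T$ *crosses* an edge $\varepsilon$ of $Y$ if $c_e$ is hyperbolic in $Y$ and its axis contains $\varepsilon$.

**Lemma 1.** *If $e$ and $f$ both cross $\varepsilon$, then $f$ lies on $L_e$. In particular, $c_e$ fixes $f$.*

*Proof.* In $Y$, the roots $a_e$ and $b_e$ translate the axis of $c_e$, so their commutator fixes it pointwise. Thus $d_e\in G_\varepsilon$, and likewise $d_f\in G_\varepsilon$. So $d_e$ and $d_f$ commute, and $L_e=L_f$ by (T1). Now apply (2). ∎

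**Proposition 2.** *Every edge group of $T$ is elliptic in $Y$.*

*Proof.* Suppose that some $c_e$ is hyperbolic in $Y$. Two edges of $T$ meeting at a cyclic vertex have commensurable stabilizers, so they cross the same edges of $Y$. If all vertices are cyclic, Lemma 1 therefore gives $T=L_e$, which is excluded.

Otherwise, by moving along a path to a nearest QH vertex, we may assume that $e$ is incident to a QH vertex $v$. Put $Q=G_v=\pi_1S$. Choose boundary representatives $p_1,\dots,p_k$ and edges $e=e_1,\dots,e_k$ at $v$ such that $G_{e_i}$ has finite index in $\langle p_i\rangle$. Let $\varepsilon$ be an edge on the axis of $p_1$ in $Y$. We claim that, for $g\in Q$,

$$\text{if }p_i\text{ is hyperbolic in }Y\text{ and }g\varepsilon\text{ lies on its axis, then }i=1\text{ and }g\in\langle p_1\rangle.\tag{3}$$

Indeed, in that case both $e_1$ and $g^{-1}e_i$ cross $\varepsilon$. Lemma 1 gives $c_{e_1}\in\langle p_1\rangle\cap g^{-1}\langle p_i\rangle g$, and (S1) gives (3).

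Fix a vertex $y\in Y$. For $g\in Q$, let $\theta(g)\in\mathbb Z/2$ be the number of times a path from $y$ to $gy$ traverses an edge of the orbit $Q\varepsilon$. A closed path in a tree traverses each edge an even number of times, so the choice of path does not matter. Concatenating paths shows that $\theta\colon Q\to\mathbb Z/2$ is a homomorphism and does not depend on $y$.

To compute $\theta(p_i)$, take $y$ fixed by $p_i$ or on its axis. By (3), the segment $[y,p_iy]$ contains exactly one edge of $Q\varepsilon$ if $i=1$, and none if $i\neq1$. Hence
$$\theta(p_1)+\dots+\theta(p_k)=1 .$$
This is impossible, because $[p_1]+\dots+[p_k]=[\partial S]=0$ in $H_1(S;\mathbb Z/2)$. ∎

## 4. Proof of the Theorem

The group $G$ is infinite, finitely presented and torsion-free. Every edge group is proper in both adjacent vertex groups, so $\Gamma$ is reduced and $T$ is minimal.

**(J1a) and (J1b).** Proposition 2 gives (J1b). By hypothesis, every cyclic vertex has an incident edge. Its group contains that edge group with finite index, so it is also elliptic in every tree $Y$ as in Section 3.

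**(J4).** Let $Y$ be a splitting of $G$ with cyclic, possibly trivial, edge groups. By Proposition 2, the boundary elements of each QH vertex group are elliptic in $Y$. For each QH vertex group of $\Gamma$ that is not elliptic in $Y$, cut its surface along the curves given by (S2). Each boundary component lies in one piece, so this defines a refinement $\hat T$ of $T$. All vertex groups of $\hat T$ are elliptic in $Y$, and (T3) gives a morphism $\hat T\to Y$.

The next three steps use the following dichotomy.

**Lemma 3.** *Let $Y$ be a one-edge splitting of $G$ over a cyclic, possibly trivial, group $C$. Then one of the following holds.*

*(i) There is a morphism $T\to Y$, and $C$ contains an edge group of $T$.*

*(ii) $C$ is conjugate to $\langle\gamma\rangle$ for a curve $\gamma$ on the surface of a QH vertex of $\Gamma$.*

*In both cases, $C$ is infinite and elliptic in $T$.*

*Proof.* If all QH vertex groups are elliptic in $Y$, then (T3) gives (i). Otherwise, let $Q$ be one that is not. By (S2), some edge $\varepsilon$ of $Y$ satisfies $G_\varepsilon\cap Q=\langle\gamma\rangle$ for a curve $\gamma$. The cyclic group $G_\varepsilon$ centralizes $\gamma$, so it lies in $Q$ by (1). Hence $G_\varepsilon=\langle\gamma\rangle$. ∎

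**One-endedness.** By Lemma 3, the torsion-free group $G$ does not split over a finite group. Stallings' theorem applies.

**(J2) and (J3).** In case (i), $C$ contains an edge group of $T$ with finite index, so it is elliptic in every $\mathbb Z$-splitting. The hypothesis of (J2) therefore forces (ii), which is its conclusion.

In case (ii), take $\delta$ as in (S3), refine $\Gamma$ along $\delta$, and collapse all the other edges. The group $C$ is hyperbolic in this one-edge $\mathbb Z$-splitting. The hypothesis of (J3) therefore forces (i), which contains its conclusion.

**(J1c).** Let $P=\pi_1\Sigma$ be a QH vertex group of a $\mathbb Z$-splitting $Y$. Lemma 3, applied to the one-edge collapses of $Y$, shows that the edge groups of $Y$ are elliptic in $T$. Hence so are the boundary elements of $P$.

Suppose that $P$ is not elliptic in $T$. By (S2), some curve $\gamma\subset\Sigma$ fixes an edge $e$ of $T$. Being a power of $c_e$, it commutes with $a_e$ and $b_e$. These do not commute with each other, by (2). This contradicts (1), applied to the splitting $Y$.

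So $P\subseteq G_v$ for some vertex $v$ of $T$. Since $P$ is not cyclic, $v$ is QH. If $P$ is a maximal QH subgroup, then $P=G_v$.

**Unfoldedness.** Let $e$ be an edge of $T$, and let $X$ be obtained by collapsing all edges outside the orbit of $e$. Suppose that $\varphi\colon Y\to X$ is a non-trivial folding. Then $Y$ has cyclic edge stabilizers. By Proposition 2, $c_e$ is elliptic in $Y$, so its roots $a_e$ and $b_e$ fix vertices $y$ and $z$ of $Y$, respectively.

In $X$, the roots fix opposite endpoints of $e$, and neither fixes $e$. So $e$ separates $\varphi(y)$ from $\varphi(z)$, and some edge $\varepsilon$ of $[y,z]$ maps onto $e$. But $c_e$ fixes both $y$ and $z$, so it fixes $\varepsilon$. Hence $G_\varepsilon=G_e$, contradicting the non-triviality of the folding.

This proves the Theorem. ∎

## 5. Remarks

**The excluded cases.** When all labels exceed $1$, the Theorem excludes exactly two graphs, and both are true exceptions. The first is a single cyclic vertex, whose group has two ends. The second is the Klein bottle amalgam $\langle a\rangle*_{a^2=b^2}\langle b\rangle$. Its edge group is hyperbolic in the $\mathbb Z$-splitting given by the homomorphism $a,b\mapsto1\in\mathbb Z$.

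**Surfaces with $\chi=0$.** The condition $\chi(S)<0$ is part of the definition of Rips and Sela and is left implicit in [A]. A vertex carrying an annulus or a Möbius band counts here as a cyclic vertex. If one admits a torus or Klein bottle as a QH vertex, then $\Gamma$ is that single vertex. The axioms then reduce to (S2) and (S3), which hold for these two surfaces as well.

**The original form of (J2).** Rips and Sela word (J2) more strongly than [A]: the splitting $Y$ itself should be dual to $\gamma$. This also holds in case (ii) of Lemma 3.

Let $v\in T$ be the vertex carrying $\gamma$. For each QH vertex $u$ with $G_u$ not elliptic in $Y$, let $Y_u$ be the minimal subtree of $G_u$. Every edge stabilizer of $Y$ fixes exactly one vertex of $T$, and this vertex lies in $Gv$. For an edge of $Y_u$, the vertex is $u$, by the proof of Lemma 3. So only the vertices $u\in Gv$ are cut in $\hat T$, and their subtrees $Y_u$ partition the edges of $Y$. In particular, $Y_v$ has one $G_v$-orbit of edges and is dual to $\gamma$ alone.

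Choose the morphism $\hat T\to Y$ to send the tree inserted at each $u\in Gv$ isomorphically onto $Y_u$. It collapses every edge $e$ coming from $T$, because by (S1) the element $c_e$ lies in no conjugate of $\langle\gamma\rangle$. The induced map from the $G$-tree dual to $\gamma$ to $Y$ is bijective on edges, so it is an isomorphism.

## References

- **[A]** J. Alonso, *JSJ decompositions of quadratic Baumslag–Solitar groups*, Algebr. Geom. Topol. 12 (2012), 2027–2047. Statements and numbering refer to the preprint arXiv:1102.4589.
- **[CM]** M. Culler and J. W. Morgan, *Group actions on $\mathbb R$-trees*, Proc. London Math. Soc. (3) 55 (1987), 571–604.
- **[F]** M. Forester, *On uniqueness of JSJ decompositions of finitely generated groups*, Comment. Math. Helv. 78 (2003), 740–751.
- **[GL]** V. Guirardel and G. Levitt, *JSJ decompositions of groups*, Astérisque 395 (2017); arXiv:1602.05139.
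- **[MS]** J. W. Morgan and P. B. Shalen, *Valuations, trees, and degenerations of hyperbolic structures, I*, Ann. of Math. 120 (1984), 401–476.
- **[RS]** E. Rips and Z. Sela, *Cyclic splittings of finitely presented groups and the canonical JSJ decomposition*, Ann. of Math. 146 (1997), 53–109.
- **[Se]** J.-P. Serre, *Trees*, Springer, 1980.
- **[St]** J. Stallings, *Group theory and three-dimensional manifolds*, Yale University Press, 1971.
- **[W]** H. Wilton, *One-ended subgroups of graphs of free groups with cyclic edge groups*, Geom. Topol. 16 (2012), 665–683.
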